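\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\hh}{\hat{\mathfrak h}}
\newcommand{\vac}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf On the Jacobi identity for vertex algebras and modules
associated with even lattices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short direct proof of the theorem of Li and Wang which
constructs the vertex algebra of a possibly degenerate even lattice
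together with its modules. The Jacobi identity is read off from one
commutation relation between exponential operators, and no earlier
result about vertex algebras is used. We also describe all modules for
these vertex algebras and recover the classification theorem of Li and
Wang.
\end{abstract}

\section{Introduction}
Let $\h$ be a finite-dimensional complex vector space with a
nondegenerate symmetric bilinear form, and let $L$ be an even additive
subgroup of $\h$. When $L$ is a lattice and $\h=\C\otimes_{\Z}L$, these
data give the vertex algebra $V_L$ of \cite{b86} and \cite{flm}, whose
irreducible modules were determined by Dong \cite{dong}. Li and Wang
\cite{lw} treated the general case, in which $L$ may be degenerate and
need be neither spanning nor finitely generated. Their main theorem
(\cite{lw}, Theorem 3.6) constructs a vertex algebra $V_{(\h,L)}$ and,
for each suitable module $U$ for the affine Lie algebra $\hh$, a
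$V_{(\h,L)}$-module $V_{(\h,L)}(U)$, which is irreducible if $U$ is.

The difficulty in any theorem of this kind is the Jacobi identity.
Frenkel, Lepowsky and Meurman (\cite{flm}, Chapter 8) proved it by a
computation with coherent states, which uses the assumption that $L$
spans $\h$. A second route, followed in \cite{kac} and \cite{ll}, is to
check locality for generating fields and apply the existence theorem of
\cite{fkrw} and \cite{mp}; modules then call for the theory of local
systems \cite{li-local} and a further identification. Berman, Dong and
Tan \cite{bdt} used local systems for isotropic $L$, explaining that
the coherent state argument was not available there and that they had
no direct proof of associativity. Borcherds \cite{b99} obtained $V_L$ by
twisting a bialgebra by a bicharacter in a category built for the
purpose, and Li \cite{li-smash} obtained it inside a smash product of
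nonlocal vertex algebras. The proof in \cite{lw} starts from the Jacobi
identity for the Heisenberg vertex algebra and its modules, and
transports it by means of several conjugation formulas for Li's
$\Delta$-operators; a similar method appears in \cite{tz}.

In this paper we prove the theorem of Li and Wang directly from the
Heisenberg commutation relations. We index generating functions
$\e(p)$ for the vectors of $V_{(\h,L)}$ by expressions
$p=p_0+p_1D+p_2D^2+\cdots$, where $p_0\in L$ and the other coefficients
are formally small but otherwise arbitrary in $\h$. The set of such $p$
is closed under addition and under multiplication by $e^{xD}$, and
$$Y(\e(p),x)\e(q)=(\mbox{scalar})\cdot\e(e^{xD}p+q).$$
An iterate of two vertex operators is therefore given by the same
formula as a single one, and each term of the Jacobi identity is
computed in a line. The algebra and its modules are treated together,
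and the Heisenberg vertex algebra comes out as the case $L=0$.

The argument is built on earlier ideas. The use of generating
functions, and the plan of expressing all three terms by one normally
ordered product, come from \cite{flm}. The scalar above is in essence
the bicharacter of \cite{b99}, evaluated on group-like elements. The
separation of creation from annihilation operators underlies
\cite{li-smash}, where the logarithmic series (\ref{ephi}) also occurs;
see \cite{rob} for formal logarithms in the setting of \cite{flm}. Our
contribution is the choice of generating functions, which removes the
spanning assumption and the need for any general theory.

This paper has three further sections. In Section 2 we introduce the
exponential operators and record their relations. In Section 3 we prove
the theorem of Li and Wang. In Section 4, which is not needed for that
proof, we describe all $V_{(\h,L)}$-modules and deduce their
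classification theorem (\cite{lw}, Theorem 3.10).

\section{Exponential operators for Heisenberg Lie algebras}
In this section we attach a creation operator $C(p)$ and an
annihilation operator $A(p,x)$ to each exponent $p$, and we compute
their commutator.

Fix a finite-dimensional complex vector space $\h$ with a nondegenerate
symmetric bilinear form $\la\cdot,\cdot\ra$, and an additive subgroup
$L\subset\h$ with $\la\alpha,\alpha\ra\in2\Z$ for $\alpha\in L$. Then
$\la L,L\ra\subset\Z$. Fix also $\varepsilon:L\times L\to\C^{\times}$
with $\varepsilon(\alpha,0)=\varepsilon(0,\alpha)=1$ and
\begin{equation}\label{ecocycle}
\varepsilon(\alpha,\beta+\gamma)\varepsilon(\beta,\gamma)
=\varepsilon(\alpha,\beta)\varepsilon(\alpha+\beta,\gamma),\qquad
\varepsilon(\alpha,\beta)=(-1)^{\la\alpha,\beta\ra}\varepsilon(\beta,\alpha).
\end{equation}
All modules for $\hh=\h\otimes\C[t,t^{-1}]\oplus\C{\bf k}$ are taken to
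be of level $1$, so that on them
$[h(m),h'(n)]=m\la h,h'\ra\delta_{m+n,0}$. A module is {\em restricted}
if each vector is killed by $\h(n)$ for all large $n$. We write
$\partial=d/dx$, we expand $(x\pm z)^n$ in nonnegative powers of the
second variable, and we put
$$h(x)=\sum_{n\in\Z}h(n)x^{-n-1},\qquad
E^{\pm}(h,x)=\exp\Bigl(\sum_{n\ge1}\frac{h(\pm n)}{\pm n}x^{\mp n}\Bigr).$$

\begin{de}
As in \cite{lw}, an $\hh$-module satisfies {\em Condition $C_L$} if it
is restricted and, for each $\alpha\in L$, the operator $\alpha(0)$ is
semisimple with integer eigenvalues and the $\alpha(n)$, $n\ge1$, are
locally nilpotent. An {\em $(\hh,L)$-module} is such a module together
with operators $e_\alpha$ $(\alpha\in L)$ such that
\begin{equation}\label{ee}
e_0=1,\qquad e_\alpha e_\beta=\varepsilon(\alpha,\beta)e_{\alpha+\beta},
\qquad [h(n),e_\alpha]=\delta_{n,0}\la h,\alpha\ra e_\alpha .
\end{equation}
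\end{de}

\begin{de}
An {\em exponent} is a formal power series $p=\sum_{m\ge0}p_mD^m$ in
finitely many auxiliary variables, called {\em parameters}, with
coefficients in the space $\h[D]$ of polynomials in a symbol $D$, such
that $p_0$ is a constant belonging to $L$ and the $p_m$ with $m\ge1$
vanish when the parameters are set to zero.
\end{de}

A sum of exponents is an exponent. If $p$ is an exponent then so is
$e^{zD}p$, with $z$ as one more parameter and with the same $p_0$. All
formulas below are read coefficientwise in the parameters.

Let $W$ be an $(\hh,L)$-module. For exponents $p$ and $q$, set
\begin{align}
C(p)&=e_{p_0}\exp\Bigl(\sum_{m\ge1}(m-1)!\,p_m(-m)\Bigr),\label{eC}\\
A(p,x)&=\exp\Bigl(\sum_{m,n\ge0}(-1)^n\,\frac{p_m(n)}{n!}\,
\partial^{m+n}\log x\Bigr),\label{eA}\\
r(p,q;x)&=\exp\Bigl(\sum_{m,n\ge0}(-1)^n\la p_m,q_n\ra\,
\partial^{m+n}\log x\Bigr).\label{er}
\end{align}
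Here $\partial^k\log x=-(k-1)!\,(-x)^{-k}$ for $k\ge1$. The logarithm
itself occurs only for $m=n=0$, and the corresponding factors are by
definition $x^{p_0(0)}$ and $x^{\la p_0,q_0\ra}$. The terms of
(\ref{eA}) with $m=0$ give $E^+(-p_0,x)x^{p_0(0)}$, which maps $W$ into
$W[x,x^{-1}]$ by Condition $C_L$. The other terms of (\ref{eA}), and the
terms of (\ref{er}) with $m+n\ge1$, vanish when the parameters are
zero. As $W$ is restricted, it follows that
\begin{equation}\label{efinite}
\mbox{each coefficient of $A(p,x)w$ $(w\in W)$ and of $r(p,q;x)$ is a
Laurent polynomial in $x$.}
\end{equation}

\begin{lem}\label{lrel}
The operators $A(p,x_1)$ and $A(q,x_2)$ commute, and
\begin{gather}
C(p)C(q)=\varepsilon(p_0,q_0)C(p+q),\qquad
A(p,x)A(q,x)=A(p+q,x),\label{eadd}\\
A(p,x)C(q)=r(p,q;x)\,C(q)A(p,x),\label{ecomm}\\
A(e^{zD}p,x)=A(p,x+z),\qquad r(p,e^{zD}q;x)=r(p,q;x-z),\label{etaylor}\\
r(q,p;x)=(-1)^{\la p_0,q_0\ra}\,r(p,q;-x).\label{esym}
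\end{gather}
\end{lem}

\begin{proof}
The $h(n)$ with $n\ge0$ commute with each other, and those with $n<0$
commute with each other and with the $e_\alpha$. This gives the first
assertion and (\ref{eadd}). For every $n\ge0$ the commutation relations
give
$$\frac{h(n)}{n!}\,C(q)=C(q)\Bigl(\frac{h(n)}{n!}+\la h,q_n\ra\Bigr).$$
So moving $C(q)$ to the left adds the sum in (\ref{er}) to the sum in
(\ref{eA}), which is (\ref{ecomm}).

Replacing $p$ by $Dp$ applies $\partial$ to the sum in (\ref{eA}), and
replacing $q$ by $Dq$ applies $-\partial$ to the sum in (\ref{er}).
Now (\ref{etaylor}) follows because the Taylor operator $e^{z\partial}$
commutes with exponentiation. For the logarithmic term this is the
identity $x^N\exp(N\log(1+z/x))=(x+z)^N$, $N\in\Z$.

Finally, replacing $x$ by $-x$ multiplies $\partial^{m+n}\log x$ by
$(-1)^{m+n}$ when $m+n\ge1$, and multiplies $x^{\la p_0,q_0\ra}$ by
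$(-1)^{\la p_0,q_0\ra}$. This gives (\ref{esym}).
\end{proof}

\section{Construction of vertex algebras $V_{(\h,L)}$ and their modules}
In this section we write down the vertex operators, evaluate them on
exponential vectors, and prove the Jacobi identity.

Let $M(1)=S(\hh^-)\vac$ be the Fock module, where
$\hh^-=\bigoplus_{n\ge1}\h(-n)$ and $h(n)\vac=0$ for $n\ge0$. It
satisfies Condition $C_L$. For any $\hh$-module $U$ satisfying this
condition, put $V_{(\h,L)}(U)=\C[L]\otimes U$, with
$$h(n)(e^\beta\otimes w)=e^\beta\otimes
\bigl(h(n)+\delta_{n,0}\la h,\beta\ra\bigr)w,\qquad
e_\alpha(e^\beta\otimes w)=\varepsilon(\alpha,\beta)e^{\alpha+\beta}\otimes w.$$
By (\ref{ecocycle}) this is an $(\hh,L)$-module. Put
$V=V_{(\h,L)}=V_{(\h,L)}(M(1))$. We abbreviate $e^0\otimes v$ to $v$,
$e^\alpha\otimes\vac$ to $e^\alpha$, and $h(-1)\vac$ to $h$.

On a restricted $\hh$-module $W$ define $N_W(v,x)$, linearly in
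$v\in M(1)$, by
$$N_W\bigl(h_1(-n_1)\cdots h_k(-n_k)\vac,x\bigr)=\;
:\!\frac{\partial^{n_1-1}h_1(x)}{(n_1-1)!}\cdots
\frac{\partial^{n_k-1}h_k(x)}{(n_k-1)!}\!:\,,$$
where the colons place all $h(n)$ with $n\ge0$ on the right. If $W$ is
an $(\hh,L)$-module, define $Y_W(\cdot,x):V\to\Hom(W,W((x)))$ by
\begin{equation}\label{eY}
Y_W(e^\alpha\otimes v,x)=e_\alpha\,E^-(-\alpha,x)\,N_W(v,x)\,
E^+(-\alpha,x)\,x^{\alpha(0)}.
\end{equation}
Write $Y=Y_V$. For an exponent $p$, set $\e(p)=C(p)\vac$, a power series
in the parameters with coefficients in $V$.

\begin{lem}\label{lexp}
The coefficients of the series $\e(\alpha+sa)$, where $\alpha\in L$,
$a\in D\h[D]$ and $s$ is a parameter, span $V$. For every exponent $p$
and every $(\hh,L)$-module $W$,
\begin{equation}\label{eYexp}
Y_W(\e(p),x)=C(e^{xD}p)\,A(p,x).
\end{equation}
\end{lem}

\begin{proof}
The coefficients in question are the vectors
$e^\alpha\otimes b^k\vac/k!$ with $b\in\hh^-$, and a symmetric algebra
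over $\C$ is spanned by the powers of its linear elements. Next put
\begin{equation}\label{ephi}
\varphi^-_h(x)=\sum_{n\ge1}\frac{h(-n)}{n}x^n,\qquad
\varphi^+_h(x)=\sum_{n\ge0}(-1)^n\frac{h(n)}{n!}\partial^n\log x.
\end{equation}
Then $h(x)=\partial\varphi_h^-(x)+\partial\varphi_h^+(x)$ is the
splitting used in normal ordering, so (\ref{eY}) gives
$$Y_W(\e(p),x)=e_{p_0}\exp\Bigl(\sum_{m\ge0}\partial^m\varphi^-_{p_m}(x)\Bigr)
\exp\Bigl(\sum_{m\ge0}\partial^m\varphi^+_{p_m}(x)\Bigr),$$
where the terms with $m\ge1$ come from $N_W$ and those with $m=0$ from
the other factors. The last factor is $A(p,x)$. The rest is
$C(e^{xD}p)$, since
$$\sum_{m\ge0}\partial^m\varphi^-_{p_m}(x)
=\sum_{n\ge1}(n-1)!\sum_{m=0}^{n}\frac{x^{n-m}}{(n-m)!}\,p_m(-n)
=\sum_{n\ge1}(n-1)!\,(e^{xD}p)_n(-n).\qedhere$$
\end{proof}

The following contains Theorem 3.6 of \cite{lw}. As there, we put
$\bar\Delta(\alpha,x)=(-x)^{\alpha(0)}E^+(-\alpha,-x)$.

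\begin{thm}\label{tmain}
{\rm (a)} $(V_{(\h,L)},Y,\vac)$ is a vertex algebra, $M(1)$ is a vertex
subalgebra, and $(W,Y_W)$ is a $V_{(\h,L)}$-module for every
$(\hh,L)$-module $W$.

{\rm (b)} Let $U$ be an $\hh$-module satisfying Condition $C_L$, and let
$Y_U$ be its $M(1)$-module structure with $Y_U(h,x)=h(x)$. On the
$V_{(\h,L)}$-module $W=V_{(\h,L)}(U)$ we have
\begin{multline}\label{eLW}
Y_W(e^\alpha\otimes v,x)(e^\beta\otimes w)\\
=\varepsilon(\alpha,\beta)e^{\alpha+\beta}\otimes x^{\la\alpha,\beta\ra}
E^-(-\alpha,x)Y_U(\bar\Delta(\beta,x)v,x)\bar\Delta(\alpha,-x)w.
\end{multline}
If $U$ is irreducible, then $V_{(\h,L)}(U)$ is irreducible.
\end{thm}

\begin{proof}
(a) Clearly $Y_W(\vac,x)=1$, and $M(1)$ is closed under $Y$. Since
$A(p,x)\vac=\vac$, we have $Y(\e(p),x)\vac=\e(e^{xD}p)$, a power series
in $x$ with constant term $\e(p)$. This is the creation property. It
remains to prove the Jacobi identity on $W$; the case $W=V$ is included.

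Let $p=\alpha+sa$ and $q=\beta+tb$ be as in Lemma \ref{lexp}, with
independent parameters $s$ and $t$, and let $w\in W$. Put
$$\kappa(x)=\varepsilon(\alpha,\beta)\,r(p,q;x),\qquad
\Phi(x_1,x_2)=C(e^{x_1D}p+e^{x_2D}q)\,A(p,x_1)A(q,x_2)w.$$
We use (\ref{eYexp}) and Lemma \ref{lrel}. Moving $A(p,x_1)$ past
$C(e^{x_2D}q)$ gives
\begin{equation}\label{e1}
Y_W(\e(p),x_1)Y_W(\e(q),x_2)w=\kappa(x_1-x_2)\,\Phi(x_1,x_2).
\end{equation}
Exchanging $(p,x_1)$ with $(q,x_2)$ does not change $\Phi$, and
$\varepsilon(\beta,\alpha)r(q,p;x)=\kappa(-x)$ by (\ref{ecocycle}) and
(\ref{esym}). Hence
\begin{equation}\label{e2}
Y_W(\e(q),x_2)Y_W(\e(p),x_1)w=\kappa(-x_2+x_1)\,\Phi(x_1,x_2).
\end{equation}
In $V$ we have
$$Y(\e(p),x_0)\e(q)=C(e^{x_0D}p)A(p,x_0)C(q)\vac
=\kappa(x_0)\,\e(e^{x_0D}p+q).$$
Now $e^{x_0D}p+q$ is again an exponent, and by (\ref{eYexp}) its vertex
operator is $C(e^{(x_2+x_0)D}p+e^{x_2D}q)A(p,x_2+x_0)A(q,x_2)$. Thus
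\begin{equation}\label{e3}
Y_W\bigl(Y(\e(p),x_0)\e(q),x_2\bigr)w=\kappa(x_0)\,\Phi(x_2+x_0,x_2).
\end{equation}

By (\ref{efinite}), each coefficient of $\kappa(x_0)\Phi(x_1,x_2)$ with
respect to $s,t$ lies in
$W[[x_1,x_2]][x_1^{-1},x_2^{-1},x_0,x_0^{-1}]$. So we may multiply this
series by each term of the elementary identity (\cite{ll}, Section 2.3)
$$x_0^{-1}\delta\Bigl(\frac{x_1-x_2}{x_0}\Bigr)
-x_0^{-1}\delta\Bigl(\frac{x_2-x_1}{-x_0}\Bigr)
=x_1^{-1}\delta\Bigl(\frac{x_2+x_0}{x_1}\Bigr),
\qquad \delta(x)=\sum_{n\in\Z}x^n.$$
The three delta functions permit the substitutions $x_0=x_1-x_2$,
$x_0=-x_2+x_1$ and $x_1=x_2+x_0$, respectively. By
(\ref{e1})--(\ref{e3}) the result is the Jacobi identity for $\e(p)$,
$\e(q)$ and $w$. Taking coefficients in $s$ and $t$ proves it for all
pairs of vectors of $V$.

(b) By (a) for $L=0$, $N_U$ is an $M(1)$-module structure on $U$. It is
the only one sending $h$ to $h(x)$, since $\h$ generates $M(1)$. So
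$Y_U=N_U$. On $e^\beta\otimes U$ the field $h(x)$ is shifted by the
scalar $\la h,\beta\ra x^{-1}$, and hence $\partial^{n-1}h(x)/(n-1)!$ is
shifted by $-\la h,\beta\ra(-x)^{-n}$. On $M(1)=S(\hh^-)$ the operator
$\bar\Delta(\beta,x)$ is precisely the substitution
$h(-n)\mapsto h(-n)-\la h,\beta\ra(-x)^{-n}$. Therefore $N_W(v,x)$ acts
on $e^\beta\otimes U$ as $Y_U(\bar\Delta(\beta,x)v,x)$. Also
$E^+(-\alpha,x)x^{\alpha(0)}$ acts there as
$x^{\la\alpha,\beta\ra}\bar\Delta(\alpha,-x)$. This turns (\ref{eY})
into (\ref{eLW}).

Suppose that $U$ is irreducible. It has countable dimension over $\C$,
so by Schur's lemma the central elements $h(0)$ act on it as scalars.
The spaces $e^\beta\otimes U$ are then distinct joint eigenspaces of
$\h(0)$, each irreducible under $\hh$. As $Y_W(h,x)=h(x)$, a nonzero
submodule contains one of them. The map
$Y_W(e^\alpha,x)=e_\alpha E^-(-\alpha,x)A(\alpha,x)$ is injective,
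because $A(\alpha,x)$ is invertible on $W[x,x^{-1}]$ and the other two
factors are invertible on $W((x))$. It sends $e^\beta\otimes U$ into
$(e^{\alpha+\beta}\otimes U)((x))$. So the submodule meets, and
therefore contains, every $e^{\alpha+\beta}\otimes U$.
\end{proof}

\begin{rem}
If $L$ is a lattice and $\h=\C\otimes_\Z L$, Theorem \ref{tmain} gives
the vertex algebra $V_L$ and the modules of \cite{flm}. For the
isotropic lattices of \cite{bdt}, formulas (\ref{e1}) and (\ref{e3})
give a direct proof of associativity. That proof applies also to the
modules on which $\h(0)$ is not semisimple.
\end{rem}

\section{A characterization of $V_{(\h,L)}$-modules}
In this section we show that Theorem \ref{tmain}(a) produces every
$V$-module. For nondegenerate lattices this goes back to \cite{dong} and
\cite{dlm} (cf.\ \cite{ll}, Section 6.5). As in those papers and in
\cite{lw}, the operators $e_\alpha$ are recovered by the $Z$-operator
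method of Lepowsky and Wilson. The first step in the proof of Lemma
\ref{lCL} corresponds to Lemma 3.15 of \cite{dlm}; we include the
argument.

Let $(W,Y_W)$ now be an arbitrary $V$-module. It is a restricted
$\hh$-module with $h(x)=Y_W(h,x)$. Put
$\Gamma_\alpha(x)=Y_W(e^\alpha,x)$. In $V$ we have
$h(n)e^\alpha=\delta_{n,0}\la h,\alpha\ra e^\alpha$ for $n\ge0$, and
$e^\alpha_{-2}\vac=\alpha(-1)e^\alpha$. So the commutator, derivative and
iterate formulas for modules give
\begin{equation}\label{eG}
[h(n),\Gamma_\alpha(x)]=\la h,\alpha\ra x^n\Gamma_\alpha(x),\qquad
\partial\Gamma_\alpha=(\partial\varphi^-_\alpha)\Gamma_\alpha
+\Gamma_\alpha(\partial\varphi^+_\alpha).
\end{equation}
With $k=\la\alpha,\beta\ra$, we also have
$Y(e^\alpha,x)e^\beta\in
x^k(\varepsilon(\alpha,\beta)e^{\alpha+\beta}+xV[[x]])$. Applying
$\Res_{x_0}x_0^{-k}$ to the Jacobi identity shows that
$(x_1-x_2)^{-k}\Gamma_\alpha(x_1)\Gamma_\beta(x_2)w$ lies in
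$W[[x_1,x_2]][x_1^{-1},x_2^{-1}]$. Applying $\Res_{x_0}x_0^{-k-1}$ then
gives
\begin{equation}\label{eprod}
\bigl((x_1-x_2)^{-k}\Gamma_\alpha(x_1)\Gamma_\beta(x_2)w\bigr)\big|_{x_1=x_2=x}
=\varepsilon(\alpha,\beta)\Gamma_{\alpha+\beta}(x)w.
\end{equation}
The case $\alpha=-\beta$ shows that each $\Gamma_\beta(x):W\to W((x))$
is injective. Note also that $\h$ and the $e^\beta$ generate $V$, so a
subspace of $W$ stable under $\hh$ and the coefficients of all
$\Gamma_\beta(x)$ is a submodule.

\begin{lem}\label{lCL}
Every $V$-module $W$ satisfies Condition $C_L$.
\end{lem}

\begin{proof}
Fix $\alpha\in L$ and put $F_\alpha(x)=E^-(\alpha,x)\Gamma_\alpha(x)$,
an injective map from $W$ to $W((x))$. By (\ref{eG}), $F_\alpha(x)$
commutes with $h(n)$ for $n\ge1$, and
\begin{equation}\label{eF}
x\partial F_\alpha(x)=F_\alpha(x)\sum_{n\ge0}\alpha(n)x^{-n},\qquad
F_\alpha(x)\alpha(0)=(\alpha(0)-\la\alpha,\alpha\ra)F_\alpha(x).
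\end{equation}
Suppose that $w\ne0$ is killed by all $\alpha(n)$ with $n>N$, where
$N\ge1$. Then so is $f=F_\alpha(x)w\ne0$, and
$x\partial f=\bigl(\sum_{n=0}^N\alpha(n)x^{-n}-\la\alpha,\alpha\ra\bigr)f$.
Hence the lowest nonzero coefficient of $f$ is killed by $\alpha(N)$ as
well. By descent on $N$, every nonzero $V$-module contains a nonzero
vector killed by all $\alpha(n)$ with $n\ge1$.

Fix $n\ge1$ and let $K=\bigcup_j\ker\alpha(n)^j$. This space is stable
under $\hh$ and under the coefficients of every $F_\beta(x)$, hence under
those of every $\Gamma_\beta(x)$. So $K$ is a submodule. As $\alpha(n)$
is injective on $W/K$, the previous paragraph gives $W=K$.

We may now define $G_\alpha(x)=F_\alpha(x)E^+(\alpha,x)$, and (\ref{eF})
gives
\begin{equation}\label{eGG}
x\partial G_\alpha(x)=G_\alpha(x)\alpha(0)
=(\alpha(0)-\la\alpha,\alpha\ra)G_\alpha(x).
\end{equation}
So the coefficients of $G_\alpha(x)$, and therefore those of
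$\Gamma_\alpha(x)$, map $W$ into the sum $K'$ of the eigenspaces of
$\alpha(0)$ with integer eigenvalues. By (\ref{eG}), $K'$ is a submodule.
On $W/K'$ the map $\Gamma_\alpha(x)$ is both zero and injective, so
$W=K'$.
\end{proof}

\begin{thm}\label{tall}
Formula {\rm(\ref{eY})} defines an isomorphism from the category of
$(\hh,L)$-modules onto the category of $V_{(\h,L)}$-modules.
\end{thm}

\begin{proof}
Let $W$ be a $V$-module. By Lemma \ref{lCL} and (\ref{eGG}),
\begin{equation}\label{eZ}
e_\alpha=E^-(\alpha,x)\Gamma_\alpha(x)E^+(\alpha,x)x^{-\alpha(0)}
\end{equation}
is well defined and independent of $x$. Clearly $e_0=1$, and (\ref{eG})
gives $[h(n),e_\alpha]=\delta_{n,0}\la h,\alpha\ra e_\alpha$. Thus
$\Gamma_\alpha(x)=e_\alpha E^-(-\alpha,x)A(\alpha,x)$. The proofs of
(\ref{ecomm}) and (\ref{etaylor}) used no other property of the
$e_\alpha$, so
$$(x_1-x_2)^{-\la\alpha,\beta\ra}\Gamma_\alpha(x_1)\Gamma_\beta(x_2)
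=e_\alpha e_\beta E^-(-\alpha,x_1)E^-(-\beta,x_2)A(\alpha,x_1)A(\beta,x_2).$$
Compare this with (\ref{eprod}), and multiply by $E^-(\alpha+\beta,x)$
on the left and by $A(-\alpha-\beta,x)$ on the right. We get
$e_\alpha e_\beta=\varepsilon(\alpha,\beta)e_{\alpha+\beta}$, so $W$ is
an $(\hh,L)$-module. The $V$-module structure which Theorem \ref{tmain}
puts on $W$ agrees with the given one on the generators $h$ and
$e^\alpha$, hence everywhere. Formulas (\ref{eY}) and (\ref{eZ}) show
that the two constructions are mutually inverse and give the same
homomorphisms.
\end{proof}

To state the classification we use the notation of \cite{lw}. Choose a
basis $\alpha_1,\dots,\alpha_c\in L$ of $\C L$, complete it by
$u_1,\dots,u_d$ to a basis of $\h$, and let
$\beta_1,\dots,\beta_c,v_1,\dots,v_d$ be the dual basis. Let
$\mathcal L_0$ be spanned by ${\bf k}$ and the $\alpha_i(n),\beta_i(-n)$,
and let $\mathcal L_1$ be spanned by ${\bf k}$ and the $u_j(n),v_j(-n)$,
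where $n\ge1$. These two subalgebras commute and together with $\h(0)$
span $\hh$. Let $M_0(1)=\C[\beta_i(-n)]$ be the Fock module for
$\mathcal L_0$, and put
$L^o=\{\lambda\in\h\mid\la\lambda,L\ra\subset\Z\}$.

\begin{coro}[\cite{lw}, Theorem 3.10]
Let $W$ be an irreducible $V_{(\h,L)}$-module on which
$u_1(0),\dots,u_d(0)$ are semisimple. Then
$$W\simeq V_{(\h,L)}\bigl(\C e^\lambda\otimes U_1\otimes M_0(1)\bigr)$$
for some $\lambda\in L^o$ and some irreducible restricted
$\mathcal L_1$-module $U_1$ of level $1$, where $h(0)$ acts on
$\C e^\lambda$ as $\la\lambda,h\ra$.
\end{coro}

\begin{proof}
By Lemma \ref{lCL}, $\h(0)$ has a nonzero joint eigenspace $U$, and its
weight $\lambda$ lies in $L^o$. The map $V_{(\h,L)}(U)\to W$,
$e^\alpha\otimes w\mapsto e_\alpha w$, is a homomorphism of
$(\hh,L)$-modules. It is injective because the $e_\alpha$ are invertible
and the spaces $e_\alpha U$ have distinct weights. By Theorem \ref{tall}
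it is an isomorphism of $V$-modules. Each $\hh$-submodule $U'\subset U$
gives a submodule $V_{(\h,L)}(U')$, so $U$ is irreducible.

The rest is the usual algebraic Stone--von Neumann argument (cf.\
\cite{flm}, Section 1.7). Put $P_{i,n}=\alpha_i(n)/n$ and
$Q_{i,n}=\beta_i(-n)$, and let $U_1\subset U$ be the common kernel of
the $P_{i,n}$. In multi-index notation, the operator
$\pi=\sum_\mu(-Q)^\mu P^\mu/\mu!$ is a finite sum on each vector by
Condition $C_L$. It maps $U$ into $U_1$, and
$\sum_\mu Q^\mu\pi P^\mu/\mu!=1$. So the multiplication map
$\C[Q]\otimes U_1\to U$ is onto. Its kernel is stable under the partial
derivatives in the $Q_{i,n}$ and meets $1\otimes U_1$ trivially, so it is
zero. Thus $U\simeq\C e^\lambda\otimes U_1\otimes M_0(1)$, and the
$\mathcal L_1$-module $U_1$ is restricted and irreducible because $U$ is.
\end{proof}

\end{document}
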